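\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\n}{\mathbb{N}}
\newcommand{\fq}{\mathbb{F}_{q}}
\newcommand{\fqstar}{\mathbb{F}_{q}^{*}}

\begin{document}

\title{A Short Proof of the Many-to-One Criterion for $x^r h(x^s)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zheng, Ding, Zhang, Yuan and Wang determined when $x^r h(x^s)$ is
$m$-to-$1$ on $\fqstar$ in terms of an associated polynomial on the
group of $(q-1)/s$-th roots of unity. Their proof passes through a
generalized local criterion and a construction based on commutative
diagrams. We prove the full theorem in three short paragraphs, with
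neither tool, by counting the points whose fiber does not have $m$
elements. The same count handles the case in which $h$ vanishes at
some of these roots of unity. It also proves the two general tools
in a few lines each.
\end{abstract}

\section{Introduction}

\IEEEPARstart{P}{olynomials} of the form $x^r h(x^s)$, where
$q-1=\ell s$, are a standard source of permutations of the finite
field~$\fq$. Such a polynomial permutes $\fq$ exactly when $(r,s)=1$
and $x^r h(x)^s$ permutes the $\ell$-th roots of unity; see
\cite{WanLidl91} and \cite[Lemma~2.1]{Zieve09}. This paper gives a
short proof of the $m$-to-$1$ version of that criterion, which is the
main theorem of~\cite{ZDZYW}.

\subsection{The progress of the criterion}

In 2019, Mesnager and Qu \cite[Proposition~16]{MesQu19} gave a
sufficient condition for $x^r h(x^s)$ to be $2$-to-$1$. Niu et~al.\
\cite[Proposition~4.9]{Niu23} later obtained an $m$-to-$1$ criterion
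when $(r,s)=1$ and $m \mid \ell$. Zheng et~al.\ \cite{ZDZYW} widened
the notion of an $m$-to-$1$ mapping and removed both restrictions.
Their result \cite[Theorem~3]{ZDZYW} is Theorem~\ref{thm:main} below.
A subsequent paper~\cite{ZZZZW} studies generalized cyclotomic
mappings, whose exponent may change from one coset to another. It
characterizes the $m$-to-$1$ property when all the exponents have the
same greatest common divisor with~$s$, a case that contains
$x^r h(x^s)$.

\subsection{The earlier arguments}

The proof in \cite{ZDZYW} has three stages.
\begin{itemize}
\item A generalized local criterion \cite[Lemma~1]{ZDZYW} describes
  how the $m$-to-$1$ property restricts to the blocks of a partition.
\item This is used to prove \cite[Construction~2]{ZDZYW}, an extension
  of the AGW criterion~\cite{AGW}. Sufficiency and necessity are
  handled with two different partitions of an image set, through more
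  than a dozen numbered displays.
\item The hypotheses of that construction are verified for
  $x^r h(x^s)$, and its condition on exceptional sets is rewritten as
  an inequality.
\end{itemize}
In \cite[Section~2]{ZZZZW}, the images of two cosets are instead
compared by means of discrete logarithms and linear Diophantine
equations.

Our first step comes from earlier work. Zieve's proof of the
permutation criterion \cite[Lemma~2.1]{Zieve09} starts from the
identity $f(\zeta x)=\zeta^r f(x)$ for $\zeta^s=1$. For arbitrary
$(r,s)$, the image of each coset underlies a value set formula of
Mullen, Wan and Wang~\cite{MWW}; see the account in
\cite[Proposition~1]{GaoWang15}. The resulting fiber count,
equation~\eqref{eq:fiber} below, also occurs in another form inside
the proof of \cite[Construction~2]{ZDZYW}.

\subsection{The contribution of the paper}

The simplification lies in the passage from this fiber count to the
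theorem. The exceptional set of \cite{ZDZYW} is defined only for a
mapping that is already known to be $m$-to-$1$. We work instead with
the set of points whose fiber does not have $m$ elements, which is
defined for every mapping. For $x^r h(x^s)$ this set is the inverse
image under $x^s$ of the corresponding set for the associated
polynomial. The theorem thus becomes a single inequality $se<m$, and
both directions are read off from it.

Section~\ref{sec:def} restates the definition in these terms, and
Section~\ref{sec:main} proves the theorem. The only outside facts
used are that $\fqstar$ is cyclic and that the $r$-th power map on a
cyclic group of order $s$ has kernel of order $(r,s)$.
Section~\ref{sec:general} is not needed for the theorem. It shows that
the first two stages of the original proof follow from the same count.

\subsection{Notation}

We write $\n$ for the positive integers, $\#A$ for the size of a
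set~$A$, $(a,b)$ for the greatest common divisor, and $a \bmod m$ for
the remainder in $\{0,\ldots,m-1\}$. For $d \mid q-1$, the subgroup of
order $d$ in $\fqstar$ is $U_d=\{x\in\fqstar : x^d=1\}$. The
\emph{fiber} of a mapping $f\colon A\to B$ over $b$ is
$f^{-1}(b)=\{a\in A: f(a)=b\}$.

\section{The definition of $m$-to-$1$ mappings}\label{sec:def}

\begin{definition}[{\cite[Definition~1]{ZDZYW}}]\label{def:mto1}
Let $f\colon A\to B$ be a mapping of finite sets, and let $m$ be an
integer with $1\le m\le \#A$. We say that $f$ is
\emph{$m$-to-$1$ on $A$} if $\lfloor \#A/m\rfloor$ of its fibers have
exactly $m$ elements. The $\#A \bmod m$ points outside these fibers
then form the \emph{exceptional set} $E_f(A)$.
\end{definition}

For any mapping $f\colon A\to B$ and any positive rational
number~$m$, put
\[
  D_m(f)=\{a\in A : \#f^{-1}(f(a))\ne m\}.
\]

\begin{lemma}\label{lem:D}
Let $m$ be an integer with $1\le m\le\#A$. Then $f$ is $m$-to-$1$ on
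$A$ if and only if $\#D_m(f)<m$. In that case $D_m(f)=E_f(A)$ and
$\#D_m(f)=\#A \bmod m$.
\end{lemma}

\begin{proof}
If exactly $k$ fibers have $m$ elements, then $D_m(f)$ is the
complement of their union and has $\#A-km\ge 0$ elements. This number
is less than $m$ precisely when $k=\lfloor \#A/m\rfloor$.
\end{proof}

The lemma only rephrases the definition. The bound $\#E_f(A)<m$ is
used in both \cite{ZDZYW} and~\cite{ZZZZW}.

\section{$m$-to-$1$ mappings of the form $x^r h(x^s)$}\label{sec:main}

\begin{theorem}[{\cite[Theorem~3]{ZDZYW}}]\label{thm:main}
Let $\ell,r,s\in\n$ with $q-1=\ell s$, and put $m_1=(r,s)$,
$r_1=r/m_1$ and $s_1=s/m_1$. Suppose that $h\in\fq[x]$ does not
vanish at any point of $U_\ell$, and define
\[
  f(x)=x^r h(x^s), \qquad g(x)=x^{r_1}h(x)^{s_1}.
\]
Let $m$ be an integer with $1\le m\le \ell m_1$, and put $m_2=m/m_1$.
Then $f$ is $m$-to-$1$ on $\fqstar$ if and only if $m_1\mid m$, $g$ is
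$m_2$-to-$1$ on $U_\ell$, and $s(\ell \bmod m_2)<m$.
\end{theorem}

\begin{proof}
We regard $f$ as a mapping on $\fqstar$ and $g$ as a mapping
on~$U_\ell$. For $a\in\fqstar$ and $\zeta\in U_s$ we have
\[
  f(a\zeta)=\zeta^r f(a), \qquad f(a)^{s_1}=g(a^s)\ne 0,
\]
the latter because $rs_1=sr_1$. As $\zeta$ runs through $U_s$, the
power $\zeta^r$ runs $m_1$ times through $U_{s_1}$. Hence the values
of $f$ on the coset $aU_s$ are the solutions $b$ of $b^{s_1}=g(a^s)$,
each taken $m_1$ times. The cosets correspond bijectively to the
elements $a^s$ of $U_\ell$, so summing over them gives
\begin{equation}\label{eq:fiber}
  \#f^{-1}(b)=m_1\,\#g^{-1}(b^{s_1}) \quad\text{for all } b\in\fqstar.
\end{equation}

Taking $b=f(a)$ shows that $a\in D_m(f)$ if and only if
$a^s\in D_{m_2}(g)$. Therefore $\#D_m(f)=se$, where $e=\#D_{m_2}(g)$.
By Lemma~\ref{lem:D},
\begin{equation}\label{eq:se}
  f \text{ is $m$-to-$1$ on } \fqstar \iff se<m .
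\end{equation}

If $f$ is $m$-to-$1$, then some fiber has $m$ elements, so $m_1\mid m$
by~\eqref{eq:fiber}. Also $se<m\le sm_2$, so $e<m_2$. By
Lemma~\ref{lem:D}, $g$ is $m_2$-to-$1$ and
$s(\ell\bmod m_2)=se<m$. Conversely, if the three conditions hold,
then $e=\ell\bmod m_2$ by Lemma~\ref{lem:D}. Thus $se<m$, and $f$ is
$m$-to-$1$ by~\eqref{eq:se}.
\end{proof}

The proof explains the last condition of the theorem: each exceptional
point of $g$ puts a whole coset of $s$ points into $D_m(f)$. The next
example shows that this condition cannot be dropped.

\begin{example}
Take $q=13$, $r=1$, $s=4$ and $h(x)=x+1$, so that $f(x)=x^5+x$ and
$g(x)=x(x+1)^4$. On $U_3=\{1,3,9\}$ we have $g(1)=3$ and
$g(3)=g(9)=1$. Thus $g$ is $2$-to-$1$ and $D_2(g)=\{1\}$. However,
$D_2(f)=U_4$ has four elements, so $f$ is not $2$-to-$1$ on
$\mathbb{F}_{13}^{*}$.
\end{example}

\begin{remark}
The bound $m\le\ell m_1$ loses nothing, since by \eqref{eq:fiber} no
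fiber of $f$ has more than $\ell m_1$ elements. Moreover, the proof
treats one coset at a time. It therefore applies unchanged to a
mapping equal to $c_i x^{n_i}$ on the $i$-th coset of $U_s$, where
$c_i\in\fqstar$ and $(n_i,s)=m_1$ for all~$i$, once $g$ is defined by
$g(a^s)=f(a)^{s_1}$. This is the case of \cite{ZZZZW} mentioned in
the introduction.
\end{remark}

The same count removes the hypothesis on $h$.

\begin{corollary}\label{cor:roots}
Keep the notation of Theorem~\ref{thm:main}, but let $h\in\fq[x]$ be
arbitrary and let $1\le m\le q-1$. Let $z$ be the number of roots of
$h$ in $U_\ell$, and let $e$ be the number of $\alpha\in D_{m_2}(g)$
with $h(\alpha)\ne0$. Then $f$ is $m$-to-$1$ on $\fqstar$ if and only
if one of the following holds:
\begin{enumerate}
\item $sz=m$ and $se<m$;
\item $s(e+z)<m$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $h(a^s)=0$, then $f$ vanishes on $aU_s$ and $g(a^s)=0$. Such a
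coset contributes to neither side of \eqref{eq:fiber}, so
\eqref{eq:fiber} remains valid. Hence $D_m(f)$ contains exactly $se$
points at which $f$ is nonzero. The other $sz$ points of $\fqstar$ at
which $f$ vanishes form a single fiber. Thus $\#D_m(f)$ equals $se$ if
$sz=m$, and $s(e+z)$ otherwise. Now apply Lemma~\ref{lem:D}, noting
that 2) forces $sz\ne m$.
\end{proof}

\section{The local criterion and the second construction}
\label{sec:general}

We now reprove the two general results on which the original proof
rests. Neither of the two proofs below uses the other.

\subsection{The generalized local criterion}

\begin{theorem}[{\cite[Lemma~1]{ZDZYW}}]\label{thm:local}
Let $f\colon A\to B$ and $\psi\colon B\to C$ be mappings of finite
sets, let $A_1,\ldots,A_n$ be the nonempty fibers of $\psi\circ f$,
and let $1\le m\le\#A$. Then $f$ is $m$-to-$1$ on $A$ if and only if
it is $m$-to-$1$ on every $A_i$ with $\#A_i\ge m$ and
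\begin{equation}\label{eq:local}
  \sum_{\#A_i\ge m}\#E_f(A_i)+\sum_{\#A_i<m}\#A_i=\#A\bmod m.
\end{equation}
\end{theorem}

\begin{proof}
Each $A_i$ is a union of fibers of $f$. Hence $D_m(f)$ is the disjoint
union of the sets $D_i=D_m(f|_{A_i})$, and $D_i=A_i$ when $\#A_i<m$.
If $f$ is $m$-to-$1$ on $A$, then $\#D_i\le\#D_m(f)<m$, so $f$ is
$m$-to-$1$ on every $A_i$ with $\#A_i\ge m$. Whenever the latter
holds, the left side of \eqref{eq:local} equals $\#D_m(f)$. Both
directions now follow from Lemma~\ref{lem:D}.
\end{proof}

\subsection{The second construction}

\begin{theorem}[{\cite[Construction~2]{ZDZYW}}]\label{thm:constr}
Let $f\colon A\to\bar A$, $\bar f\colon S\to\bar S$,
$\lambda\colon A\to S$ and $\bar\lambda\colon\bar A\to\bar S$ be
mappings of finite sets, with $\lambda$ onto and
$\bar\lambda\circ f=\bar f\circ\lambda$. Fix $m_1\in\n$. Assume, for
every $t\in S$, that $f$ is $m_1$-to-$1$ on $\lambda^{-1}(t)$ and that
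\[
  \#\lambda^{-1}(t)=m_1\,\#\bar\lambda^{-1}(\bar f(t)).
\]
Let $1\le m\le m_1\#S$ and $m_2=m/m_1$. Then $f$ is $m$-to-$1$ on $A$
if and only if $m_1\mid m$, $\bar f$ is $m_2$-to-$1$ on $S$, and
\begin{equation}\label{eq:constr}
  \sum_{t\in E_{\bar f}(S)}\#\lambda^{-1}(t)=\#A\bmod m.
\end{equation}
\end{theorem}

\begin{proof}
Each $\#\lambda^{-1}(t)$ is a positive multiple of $m_1$. Hence
$m\le\#A$, and $f$ takes exactly $\#\bar\lambda^{-1}(\bar f(t))$
values on $\lambda^{-1}(t)$, each $m_1$ times. These values lie in
$\bar\lambda^{-1}(\bar f(t))$, so they fill that set. Summing over $t$
gives
\begin{equation}\label{eq:fiber2}
  \#f^{-1}(b)=m_1\,\#\bar f^{-1}(\bar\lambda(b))
  \quad\text{for all } b\in\bar A.
\end{equation}
Taking $b=f(a)$ yields $D_m(f)=\lambda^{-1}(D)$, where
$D=D_{m_2}(\bar f)$. Therefore
\[
  \#D_m(f)=\sum_{t\in D}\#\lambda^{-1}(t)\ge m_1\#D.
\]

If $f$ is $m$-to-$1$, then $m_1\mid m$ by \eqref{eq:fiber2}, and
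$m_1\#D<m$. By Lemma~\ref{lem:D}, $\bar f$ is $m_2$-to-$1$,
$D=E_{\bar f}(S)$, and \eqref{eq:constr} holds. Conversely, the three
conditions give $D=E_{\bar f}(S)$ and then
$\#D_m(f)=\#A\bmod m<m$, so $f$ is $m$-to-$1$.
\end{proof}

\section*{Conclusions}

A mapping is $m$-to-$1$ exactly when fewer than $m$ points lie in
fibers of another size. For $x^r h(x^s)$ there are $s$ times as many
such points as for $x^{r_1}h(x)^{s_1}$ with $m/(r,s)$ in place of~$m$.
These two facts prove the main theorem of \cite{ZDZYW} in full. The
same count extends it to arbitrary~$h$ and recovers the generalized
local criterion and the second construction of that paper.

\end{document}
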